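# Memory Loss in Waveguide Quantum Electrodynamics with Long Delays using Cascaded Replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that correlation functions of driven, decohering emitters in a waveguide with long delays can be computed to a guaranteed error $\epsilon$ at a cost that is polynomial in $1/\epsilon$, independent of the evolution time, and logarithmic in the delay. The result covers any fixed array of two-level emitters with commensurate delays, with or without a mirror. It holds in three regimes: strong saturation with any decoherence (including none), strong decoherence with any drive, and weak drive with any fixed nonzero pure dephasing. No time step or photon-number cutoff is used, and the feedback is not attenuated. The algorithm rests on a proof that the emitters forget their past after a number of delay periods that does not grow with the delay. For a driven emitter in front of a mirror, we also prove that a time-bin matrix product representation of the density matrix needs a bond dimension exponential in the delay, at every dephasing rate.

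## I. Introduction

In waveguide quantum electrodynamics (waveguide QED), a photon can return to an emitter, or reach a second one, long after its emission. Such delayed feedback modifies nonlinear resonance fluorescence, as recently observed with a superconducting qubit [1]. Theory is hardest when the delay $\tau$ is long compared with the lifetime $1/\gamma$ and the drive is strong. The delay line then holds of order $\gamma\tau$ correlated photons.

Time-bin matrix product states (MPS) store these photons explicitly [2,3]. Bundgaard-Nielsen, Kozma, Arranz Regidor, and Hughes extended the approach to density matrices, which admits pure dephasing and off-chip decay [4]. Phonon baths have since been included [5]. Accuracy in these methods is checked by increasing the bond dimension. Even at fixed bond dimension, reaching time $T$ with step $\Delta t$ takes of order $T\tau/\Delta t^2$ swaps.

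A second approach eliminates the field. Grimsmo expressed delayed feedback through a cascaded chain with one replica of the system per delay period [6], and Ref. [7] treats several delays. The dimension of this chain is exponential in $T/\tau$. Vodenkova and Pichler compressed its propagator with tensor networks and reached long delays and stationary states [8]. Their efficiency rests on a numerically observed area law.

Rigorous simulation results exist for noisy Markovian dynamics. They assume noise that dominates the interactions [9], or depolarizing-type noise together with an average over input states [10,11]. For an emitter in front of a perfect mirror, however, decay and feedback have the same strength, and the decay is not unital. The replica chain also has a periodic boundary condition in time, so its relaxation does not by itself imply relaxation of the emitter.

Here we prove that, in the three regimes above, only the last $O(\log(1/\epsilon))$ delay periods matter, uniformly in $\tau$ and $T$. To our knowledge, this is the first error guarantee uniform in the delay for saturated emitters with lossless feedback. The mechanism at saturation is geometric: two light rays cross at most once, which forces the collective decay to damp each replica individually. We borrow damping by operator size from Refs. [10,11], relatively bounded perturbations from Yarotsky [12], and exponential weights from Combes and Thomas [13].

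Section II gives the model, the memory bound, and the algorithm. Section III treats one emitter and a mirror and bounds the MPS bond dimension from below. Section IV identifies the stationary state at long delay, and Sec. V discusses limitations. Appendices A–C contain the proofs.

## II. Model and Theory

### A. Time-Bin Picture of an Emitter Array

Consider $M$ two-level systems (TLSs) at positions $x_\alpha$, with $\sigma=|g\rangle\langle e|$. We set $\hbar$ and the group velocity to one. In the frame of a continuous-wave drive,

$$
\begin{aligned}
H(t)={}&\sum_\alpha\Big[\delta_\alpha\sigma_\alpha^\dagger\sigma_\alpha+\tfrac12(\Omega_\alpha\sigma_\alpha^\dagger+{\rm H.c.})\Big]\\
&+\sqrt{\tfrac\gamma2}\sum_\alpha\Big[\big(e^{i\phi_{\alpha R}}b_R(t-x_\alpha)+e^{i\phi_{\alpha L}}b_L(t+x_\alpha)\big)\sigma_\alpha^\dagger+{\rm H.c.}\Big],
\end{aligned}\tag{1}
$$

where each field obeys $[b(t),b^\dagger(t')]=\delta(t-t')$. In an infinite waveguide, $b_L$ and $b_R$ are independent. With a mirror at $x=0$, we have $b_L=b_R$ and $x_\alpha>0$. Each emitter also has the Lindblad terms $\gamma_\phi\mathcal D_{\sigma^\dagger\sigma}+\gamma_0\mathcal D_\sigma$, with $\mathcal D_A\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$. The waveguide starts in vacuum and the emitters in any state $\rho_0$.

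The delays are $|x_\alpha-x_\beta|$ for $\alpha\ne\beta$ and, with a mirror, all sums $x_\alpha+x_\beta$. We assume that they belong to $\{\tau,2\tau,\dots,r\tau\}$, so $M\le r+1$. Both delayed geometries of Ref. [4] have $r=1$. The total decay rate, coherence decay rate, and saturation parameters are

$$
\gamma_1=\gamma+\gamma_0,\qquad \Gamma=\frac{\gamma_1+\gamma_\phi}{2},\qquad \zeta_\alpha=\frac{|\Omega_\alpha|^2\,\Gamma}{\gamma_1(\Gamma^2+\delta_\alpha^2)}.\tag{2}
$$

Fix positive integers $n,d$ and offsets $0\le t_i<d\tau$. For $T\ge d\tau$, define the correlation function $G_T$ as follows. Evolve the joint density matrix, multiply it at each of the $n$ times $T-t_i$ from the left or right by an operator on the emitters of norm at most one, and take the trace.

These functions include all elements of the emitters' reduced state. By the input–output relation [14], a normally ordered $n$-point function of the outgoing field is a combination of at most $(2M)^n$ of them.

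### B. Replica Representation

Write $t=T-j\tau-s$, with $0\le s\le\tau$, and call $j=0,1,\dots$ the *round*. A *replica* $a=(j,\alpha)$ is emitter $\alpha$ during round $j$, and exists while $t\ge0$. A time bin meets a set of at most $2M$ replicas, all at the same $s$. We call this set a *ray*. Each replica lies on two rays. These share no other replica, because two world lines of light cross at most once, also after reflection.

Cut the emitter lines of the time-bin circuit at the boundaries between rounds. The gates can then be ordered by $s$. Each bin enters in vacuum, passes along its ray, and is traced out, which gives a cascaded master equation [15]. Its Heisenberg generator is

$$
\mathcal L=\sum_a\mathcal L_a+\sum_{(a,b)}V_{ab},\qquad
V_{ab}X=\frac\gamma2\big([J_a^\dagger,X]J_b+J_b^\dagger[X,J_a]\big).\tag{3}
$$

Here $\mathcal L_a$ generates the optical Bloch equations with rates $\gamma_1$ and $\Gamma$. The pairs lie on a common ray, with $b$ met first, and $J_a=e^{-i\phi_a}\sigma_a$ carries the coupling phase for that ray. If $a$ is in round $j$, then $b$ is in a round $j'$ with $j<j'\le j+r$.

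Reconnecting the emitter lines gives the replica formula of Refs. [6–8],

$$
G_T={\rm Tr}\,[\,\mathcal T F_{2n+3}\cdots F_1\,],\tag{4}
$$

where the trace is over operator space. The factors $F_i$ are ordered by $s$ and consist of:

- $n+2$ propagators $e^{s_i\mathcal L}$, with $\sum_i s_i=\tau$;
- $n$ operator multiplications, in rounds $j<d$;
- one contraction of the oldest round with $\rho_0$, which removes that round at $t=0$.

The translation $\mathcal T$ moves round $j$ to $j+1$ and places the identity in round $0$.

### C. Damping of Operator Strings

For each emitter, choose an operator basis that contains the identity. Tensor products of basis elements are *strings*, and we declare them orthonormal. The *support* $S$ of a string is the set of rounds in which it differs from the identity. Let $X_S$ be the part of $X$ with support $S$, and define the size operator by $NX_S=|S|X_S$.

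Let $0<\eta\le1$ and $\mu=1+\eta$. Let $\mathcal I$ be a family of disjoint integer intervals $(p,q]$, with $p\ge-1$ and $q\le\infty$. For $S=\{j_1<\dots<j_k\}$ and $j_0=-1$, define

$$
w(S)=\prod_{i=1}^k\big[1+\eta(j_i-j_{i-1})\big]\prod_{(p,q]\in\mathcal I}\mu^{\max(\{p\}\cup(S\cap(p,q]))-p}.\tag{5}
$$

The first product weights the gaps in the support. The second records how far the support has advanced into each interval. We set $\langle X,Y\rangle_w=\sum_Sw(S)^2\langle X_S,Y_S\rangle$.

Fix any $\xi>0$. Throughout, $K$, $C$, and $c$ are positive constants that depend only on $r$ and $\xi$, and $C,c$ may change from line to line. The three regimes are:

**(a) Strong saturation:** $\zeta_\alpha\ge K$ for all $\alpha$, with any $\gamma_\phi,\gamma_0\ge0$.

**(b) Strong decoherence:** $\Gamma\ge K\gamma$, with any drives.

**(c) Weak drive:** $\gamma_\phi\ge\xi\gamma$ and $|\Omega_\alpha|\le\gamma/K$ for all $\alpha$.

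The phases are arbitrary, and the detunings are restricted only through $\zeta_\alpha$ in (a). Appendix A shows that, for large enough $K$, each regime admits a basis and a constant $\eta$ such that

$$
{\rm Re}\,\langle X,\mathcal LX\rangle_w\le-c\gamma\,\langle X,NX\rangle_w\qquad\text{whenever }X_\emptyset=0.\tag{6}
$$

This holds for every number of rounds and every family $\mathcal I$.

### D. Memory Loss and Expectation Values

Equation (6) suppresses contributions to Eq. (4) that keep a large support throughout the evolution. The weights suppress those that reach far into the past. Combining the two in Appendix B gives our main result.

**Theorem 1.** *There are $K,C,c>0$, depending only on $r$ and $\xi$, with the following property. Suppose that $\gamma\tau\ge K$ and that (a), (b), or (c) holds. Let $G$ and $G'$ be the same correlation function for two initial emitter states. For every integer $\ell\ge d$ and all $T,T'\ge\ell\tau$,*

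$$
|G_T-G'_{T'}|\le C^{nd}e^{-c\ell}.\tag{7}
$$

*In particular, $G_\infty=\lim_{T\to\infty}G_T$ exists and is independent of $\rho_0$. For every $T$, including $T=\infty$, one can compute $G_T$ to additive error $\epsilon\le1/2$ with at most*

$$
(2^{nd}/\epsilon)^{C}\,\log(\Lambda\tau)\tag{8}
$$

*arithmetic operations, where $\Lambda$ is the largest of $\gamma_1,\gamma_\phi,|\Omega_\alpha|,|\delta_\alpha|$.*

The algorithm follows from Eq. (7). Choose $\ell=O(nd+\log(1/\epsilon))$ so that its right side is at most $\epsilon/2$, and evaluate Eq. (4) at time $\min(T,\ell\tau)$. All matrices then have dimension at most $4^{M(\ell+1)}$.

To obtain a propagator, choose $\kappa=O(\log(\ell\Lambda\tau))$ with $2^\kappa\ge\|\mathcal L\|\tau$. Sum the Taylor series of $e^{s\mathcal L/2^\kappa}$ to order $O(\kappa+\ell)$ and square the result $\kappa$ times. Exact propagators contract the operator norm, so squaring amplifies the error by at most $2^{\kappa+1}$. The remaining factors and the trace amplify it by at most $C^\ell$. The Taylor remainder absorbs both, which proves Eq. (8).

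## III. Time-delayed feedback on a driven two-level system

Consider one resonantly driven TLS in front of a mirror. If neither (a) nor (b) holds, then $\Gamma<K\gamma$ and $|\Omega|^2<2K^3\gamma^2$. At long delay, Theorem 1 therefore applies *everywhere outside a bounded region* of the parameters $(\Omega,\gamma_\phi,\gamma_0)/\gamma$, for every mirror phase. Regime (c) covers a further part of that region.

Some condition is necessary. For $\Omega=\gamma_\phi=\gamma_0=0$ and mirror phase $\pi$, an excited emitter keeps the population $(1+\gamma\tau/2)^{-2}$ forever [16], so Eq. (7) fails. Reference [4] shows numerically that dephasing releases this population. For long delays, Theorem 1 proves that either dephasing or saturation erases the initial state.

This memory loss does not make the joint emitter–field state compressible in the time-bin ordering. At $t=\tau$, one bond of the MPS separates the bins that have left the system from those inside the loop.

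**Theorem 2.** *Fix $\Omega\neq0$ and any $\delta,\gamma_\phi,\gamma_0$. There are $c',\tau'>0$ such that, for $\tau\ge\tau'$, every operator $\tilde\rho$ with $\|\tilde\rho-\rho(\tau)\|_1\le1/2$ has bond dimension*

$$
\chi\ge e^{c'\gamma\tau}\tag{9}
$$

*across this bond. Here $\rho(\tau)$ is the joint emitter–field state, and $\tilde\rho$ need not be positive.*

The reason is that antibunching correlates the two parts of the field over their entire length. The proof is in Appendix C. Theorem 2 concerns the full state, which is the object stored in Ref. [4]. It does not exclude accurate local observables at smaller $\chi$. For those, the comparison is between Eq. (8) and the $T\tau/\Delta t^2$ swaps of the MPS algorithm.

## IV. Stationary state of distant emitters

For two emitters with zero delay and zero relative phase, the left- and right-moving rays coincide. Without decoherence, the singlet then stays dark under a common drive of any strength. With a delay the rays cross only once, and Theorem 1 excludes such persistent memory at strong saturation and long delay.

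The proof also identifies the state that is reached. Let $\omega_m$ be the stationary state of the Markovian chain (3) with $m$ rounds. At fixed phases, it does not depend on $\tau$. Under the hypotheses of Theorem 1, the limit $\omega(O)=\lim_m\omega_m(O)$ exists for every operator $O$ in round $0$, and

$$
\big|\langle O\rangle_{T=\infty}-\omega(O)\big|\le C\|O\|_{\rm op}\,e^{-c\gamma\tau}.\tag{10}
$$

Up to exponentially small corrections, the stationary emitter state thus depends on a long delay only through the propagation phases.

## V. Outlook and Conclusions

We have proved a bound on the memory of waveguide QED systems that is uniform in the delay when counted in delay periods. It yields emitter states and field correlations with a guaranteed error, at a cost that is independent of time and logarithmic in the delay.

The result is asymptotic. We have not optimized $K$ or the exponent in Eq. (8), and the values supplied by the proof are large. We make no claim about run times at the moderate parameters of Ref. [4]. Short or incommensurate delays, Fock-state inputs, and parameters outside (a)–(c) are not covered. The numerical results of Ref. [8] suggest that the saturation threshold can be lowered considerably.

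## Appendix A: Derivation of the Damping Inequality

### 1. Weights and local terms

In this subsection, $C$ does not depend on $\eta$. We abbreviate $\langle X,AX\rangle_w$ as $\langle A\rangle_w$ and assume $X_\emptyset=0$.

Let $D(j,S)$ be the distance from $j$ to $S\cup\{-1\}$, and let $j^-$ be the largest element of that set below $j$. For $j\notin S$,

$$
\max\Big\{1,\frac{1+\eta D(j,S)}2\Big\}\le\frac{w(S\cup\{j\})}{w(S)}\le\mu^{2(j-j^-)}.\tag{A1}
$$

Indeed, splitting a gap into lengths $g,g'$ multiplies the first product in Eq. (5) by $(1+\eta g)(1+\eta g')/(1+\eta g+\eta g')$. This is at least one and lies between $(1+\eta D)/2$ and $1+\eta D$. Appending a last element multiplies it by $1+\eta D$. The exponent in the second product increases by an amount between $0$ and $j-j^-$.

A *local term based at $j$* acts on round $j$ and at most one round $j'\in(j,j+r]$, and annihilates strings with $j\notin S$. Each $V_{ab}$ is such a term. All sums below contain at most $C$ terms based at each round. If a local term connects $S$ to $S'$, then $S'\cup\{j\}\subseteq S\cup\{j'\}$, so Eq. (A1) gives

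$$
\varrho\equiv\frac{w(S')}{w(S)}\le\mu^{2r}\min\Big\{1,\frac2{1+\eta D(j,S')}\Big\}.\tag{A2}
$$

**Lemma 1.** *Let $\mathcal L^0$ be a support-preserving map plus local terms of norm at most $C\gamma$. If ${\rm Re}\langle X,\mathcal L^0X\rangle\le-c_0\gamma\langle X,NX\rangle$ for all $X$, then ${\rm Re}\langle\mathcal L^0\rangle_w\le-(c_0-C\eta)\gamma\langle N\rangle_w$.*

*Proof.* Regard $w$ as a diagonal operator. Passing to the weighted form replaces $\mathcal L^0$ by $w\mathcal L^0w^{-1}$, which multiplies each block $S\to S'$ by $\varrho$. The average

$$
\int\frac{du}{\pi(1+u^2)}\,w^{iu}\mathcal L^0w^{-iu}
$$

instead multiplies it by $\min(\varrho,1/\varrho)$. This average obeys the assumed inequality, since $w^{iu}$ is unitary and commutes with $N$. The two maps differ only where $\varrho>1$. There $j\in S$, $j'\in S'$, and $\varrho-1/\varrho\le C\eta$. By the Cauchy–Schwarz inequality, the difference contributes at most $C\eta\gamma\langle N\rangle_w$. ∎

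**Lemma 2.** *A sum $Z$ of local terms of norm at most $z$ satisfies*

$$
|\langle Z\rangle_w|\le Cz\,\eta^{-1/2}\langle N\rangle_w.\tag{A3}
$$

*Suppose also that each term begins or ends with a projector $\Pi_a$ that is diagonal in the string basis, where $a$ is a replica in its base round. Then $\langle N\rangle_w$ in Eq. (A3) can be replaced by $\langle N\rangle_w^{1/2}\langle\sum_a\Pi_a\rangle_w^{1/2}$.*

*Proof.* Put $y_S=w(S)\|X_S\|$. Then $|\langle Z\rangle_w|\le z\sum\varrho\,y_{S'}y_S$, summed over the terms and the supports they connect. For a given term, either support determines the other up to four choices. Since $j\in S$, we have $\sum y_S^2\le C\langle N\rangle_w$. For nonempty $S'$,

$$
\sum_j[1+\eta D(j,S')]^{-2}\le2(|S'|+1)(1+1/\eta)\le8|S'|/\eta .
$$

Equation (A2) thus gives $\sum\varrho^2y_{S'}^2\le C\eta^{-1}\langle N\rangle_w$, and the Cauchy–Schwarz inequality gives Eq. (A3). If $\Pi_a$ acts first, replace $X_S$ by $\Pi_aX_S$. If it acts last, replace $X_{S'}$ by $\Pi_aX_{S'}$ and use $\varrho\le C$. ∎

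### 2. Strong saturation

Let $\mathbf v$ be the stationary Bloch vector of an emitter without feedback. The Bloch equations give

$$
v_z=-\frac1{1+\zeta},\qquad v_\perp^2=\frac{\gamma_1}\Gamma|v_z|(1-|v_z|).
$$

Hence $|\mathbf v|^2\le2/(1+\zeta)$ and $v_\perp^2\le\gamma_1/(4\Gamma)$.

Choose the basis $\{1,\sigma^i-v_i\}$, with $i=x,y,z$. In it, $\mathcal L_a$ has the matrix $0\oplus B_a$, where $B_a$ has Hermitian part $-{\rm diag}(\Gamma,\Gamma,\gamma_1)$. The matrix of $V_{ab}$ differs from its Pauli-basis matrix by a local term of norm at most $C\gamma\max_\alpha|\mathbf v_\alpha|$. Dropping these differences leaves a matrix $\mathcal L^0$. It is exactly the Pauli-basis matrix of $\mathcal L$ with the entries $\sigma_a^z\mapsto-\gamma_1 1$ deleted. We can therefore estimate it in the normalized Hilbert–Schmidt inner product.

Up to a Hamiltonian term, the waveguide part of Eq. (3) is $\frac\gamma2\sum_{\rm rays}\mathcal D_J^\dagger$, with $J=\sum_{a\in\rm ray}J_a$. Hamiltonian terms are anti-Hermitian. Direct expansion gives

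$$
{\rm Re}\langle X,\mathcal D_J^\dagger X\rangle=-\tfrac14\|[J,X]\|^2-\tfrac14\|[J^\dagger,X]\|^2-\tfrac14\langle X,\{[J^\dagger,J],X\}\rangle .
$$

Since $[J^\dagger,J]=\sum_{a\in\rm ray}\sigma_a^z$, the last term is precisely the contribution of the deleted entries. What remains of the $\gamma_0$ and $\gamma_\phi$ terms is diagonal and nonpositive. Therefore

$$
{\rm Re}\langle X,\mathcal L^0X\rangle\le-\frac\gamma8\sum_{\rm rays}\big(\|[J,X]\|^2+\|[J^\dagger,X]\|^2\big).\tag{A4}
$$

Let $J,J'$ belong to the two rays through $a$. They share only $a$, so $[J^\dagger,J']$ equals $\sigma_a^z$ up to a phase. Moreover, $[J,\sigma_a^z]=2J_a$ and $[J^\dagger,\sigma_a^z]=-2J_a^\dagger$. The Jacobi identity gives

$$
\|[[A,B],X]\|\le2\|A\|_{\rm op}\|[B,X]\|+2\|B\|_{\rm op}\|[A,X]\| .
$$

Applying it twice, with $\|J\|_{\rm op}\le2M$, bounds $\sum_i\|[\sigma_a^i,X]\|^2$ by $C$ times the summands of these two rays in Eq. (A4). That quantity is eight times the squared norm of the part of $X$ that is not the identity on $a$. Summing over $a$ proves the hypothesis of Lemma 1, with $c_0=c_0(r)>0$.

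Lemmas 1 and 2 now give

$$
{\rm Re}\langle\mathcal L\rangle_w\le-\big[c_0-C\eta-C(\eta K)^{-1/2}\big]\gamma\langle N\rangle_w .
$$

Choosing first $\eta$ small and then $K$ large proves Eq. (6) in regime (a).

### 3. Strong decoherence

Use the same basis and $\eta=1$. Let $\Pi_a$ project onto the two transverse basis elements of replica $a$, and put $N_\perp=\sum_a\Pi_a$. Since $\Gamma\ge\gamma_1/2$, the Bloch terms contribute at most $-\frac\Gamma2\langle N_\perp\rangle_w-\frac{\gamma_1}4\langle N\rangle_w$. Split

$$
V_{ab}=V_{ab}\Pi_a+\Pi_aV_{ab}(1-\Pi_a)+(1-\Pi_a)V_{ab}(1-\Pi_a).
$$

The commutators in $V_{ab}$ turn $\sigma_a^z-v_z$ into multiples of $\sigma_a$ or $\sigma_a^\dagger$. Of these, $1-\Pi_a$ keeps only the mean values. The third piece thus has norm at most $C\gamma v_\perp$.

By Lemma 2, the first two pieces contribute at most

$$
C\gamma\langle N\rangle_w^{1/2}\langle N_\perp\rangle_w^{1/2}\le\tfrac\Gamma2\langle N_\perp\rangle_w+C\tfrac{\gamma^2}\Gamma\langle N\rangle_w .
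$$

Altogether,

$$
{\rm Re}\langle\mathcal L\rangle_w\le-\Big[\frac{\gamma_1}4-\frac{C\gamma^2}\Gamma-C\gamma\sqrt{\frac{\gamma_1}\Gamma}\Big]\langle N\rangle_w .
$$

As $\gamma\le\gamma_1$, the bracket exceeds $\gamma/8$ for large $K$. This proves Eq. (6) in regime (b).

### 4. Weak drive

Choose the basis $(\sigma^\dagger)^{\nu'}\sigma^\nu/\lambda^{\nu+\nu'}$, with $\nu,\nu'\in\{0,1\}$ and $0<\lambda\le1$. Let $f_a$ and $f_a'$ lower $\nu_a$ and $\nu_a'$, and put $\Delta_a=\nu_a-\nu'_a$. Without the drive,

$$
\mathcal L_a=-\tfrac{\gamma_1}2(\nu_a+\nu_a')-\tfrac{\gamma_\phi}2\Delta_a^2-i\delta_a\Delta_a .
$$

The drive adds local terms of norm at most $C|\Omega_\alpha|/\lambda$. From $[\sigma^\dagger,\sigma]=2\sigma^\dagger\sigma-1$ and $[\sigma^\dagger,\sigma^\dagger\sigma]=-\sigma^\dagger$, we find

$$
V_{ab}=-\tfrac\gamma2\big(e^{i(\phi_a-\phi_b)}f_b^\dagger f_a+e^{-i(\phi_a-\phi_b)}f_b'^\dagger f_a'\big)+O(\gamma\lambda^2),
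$$

where the remainder is a local term. Let $\mathcal L^0$ omit the drive and these remainders. For each ray, define $A=\sum e^{i\phi_a}f_a$ and $A'=\sum e^{-i\phi_a}f_a'$. Then

$$
{\rm Re}\langle X,\mathcal L^0X\rangle\le-\frac\gamma4\sum_{\rm rays}\big(\|AX\|^2+\|A'X\|^2\big)-\frac{\gamma_\phi}2\sum_a\|\Delta_aX\|^2 .
$$

For a ray through $a$, the identity $[A,\Delta_a]=e^{i\phi_a}f_a$ gives $\|f_aX\|\le2M\|\Delta_aX\|+\|AX\|$. The same holds for $f_a'$ and $A'$. Since $N\le\sum_a(\nu_a+\nu_a')$, Lemma 1 applies with $c_0=c_0(r,\xi)>0$.

By Lemma 2, the omitted terms contribute at most $C\eta^{-1/2}[\lambda^2+1/(K\lambda)]\gamma\langle N\rangle_w$. Choosing $\eta$, $\lambda$, and $K$ in that order proves Eq. (6) in regime (c).

## Appendix B: Derivation of the Memory Bound

### 1. Norms of the factors

Now $\eta$ and the basis are fixed. In each regime, $\mathcal L$ is a support-preserving map plus local terms of norm at most $C\gamma$, and $\mathcal L1=0$. The single-emitter change to the Pauli basis has condition number at most $C$. All norms below are weighted, and all bounds are uniform in $\mathcal I$.

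Let $P_k$ and $P_{\ge k}$ project onto supports of size $k$ and at least $k$. Let $\Theta$ project onto supports contained in $\{0,\dots,\ell-1\}$. Define $E_k(s)=\exp(sP_{\ge k}\mathcal LP_{\ge k})P_{\ge k}$. Equation (6) gives

$$
\|E_k(s)\|\le e^{-ck\gamma s}\qquad(k\ge1).\tag{B1}
$$

We also have

$$
\|P_0\mathcal L\|\le C\gamma,\qquad\|P_{k+1}\mathcal LP_k\|\le Ck\gamma,\qquad\|(1-\Theta)\mathcal L\Theta\|\le C\gamma.\tag{B2}
$$

For the first bound, only the supports $\{j\}$ and $\{j,j'\}$ can be mapped to $\emptyset$, and their inverse weights are square summable. For the second, each row and column has at most $Ck$ nonzero blocks, each of norm at most $C\gamma$ by Eq. (A2). For the third, at most $C$ local terms cross the cutoff.

The identity

$$
E_0(s)=P_0+E_1(s)+\int_0^sP_0\mathcal LE_1(s')\,ds'\tag{B3}
$$

then gives $\|E_0(s)\|\le C$. These estimates remain valid when the generator is also compressed by $\Theta$.

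By Eq. (A1), each multiplication in Eq. (4) has norm at most $C\mu^{2d}$, and the contraction with $\rho_0$ has norm at most $C$. Finally, $\|\mathcal T\|\le\mu$ if the intervals of the output weight are those of the input weight translated by one.

### 2. Cutting the trace at the smallest support

Let $G^\Theta$ be Eq. (4) with every factor compressed by $\Theta$. For a propagator, this always means compressing its generator. If $T\ge(\ell+r)\tau$, all local terms based at $j<\ell$ are present throughout, and $\rho_0$ is contracted only with the identity. Hence $G^\Theta$ depends on neither $T$ nor $\rho_0$, and it suffices to bound $G_T-G^\Theta$.

Let $Z_k$ be Eq. (4) with every factor compressed by $P_{\ge k}$. Then $G_T=\sum_{k\ge0}(Z_k-Z_{k+1})$, which is a finite sum. We expand each difference one factor at a time. Writing $F^{(k)}=P_{\ge k}FP_{\ge k}$ for factors other than propagators, we use

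$$
\begin{aligned}
F^{(k)}-F^{(k+1)}&=P_kF^{(k)}+P_{\ge k+1}FP_k,\\
E_k(s)-E_{k+1}(s)&=P_kE_k(s)+\int_0^sE_{k+1}(s-s')\,P_{k+1}\mathcal LP_k\,E_k(s')\,ds' .
\end{aligned}\tag{B4}
$$

The second line is Duhamel's formula, together with the fact that $\mathcal L$ raises the size by at most one.

Every term contains $P_k$. By cyclicity of the trace, $Z_k-Z_{k+1}$ is a sum of at most $4n+8$ expressions

$$
\sum_{|Q|=k}\ \sum_{e:\ {\rm supp}\,e=Q}\langle e,Ye\rangle ,\tag{B5}
$$

some of them integrated over $s'$. Here $e$ runs over strings. The product $Y$ contains the translation exactly once. Its propagators are $E_k$ or $E_{k+1}$, with total duration $\tau$. The same expansion holds for $G^\Theta$, with compressed products $Y^\Theta$.

### 3. Suppression of distant supports

For $Q=\{q_1<\dots<q_k\}$, put $q_0=-1$ and choose the intervals $(q_{i-1},q_i-1]$, omitting empty ones. Translate them by one when $\mathcal T$ acts. At the input of $Y$, the support $Q$ meets none of the intervals. At the output it contains the right endpoint of each. Therefore $w_{\rm out}(Q)/w_{\rm in}(Q)=\mu^{q_k+1-k}$, and

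$$
|\langle e,Ye\rangle|\le\mu^{k-q_k-1}\,\|Y\|_{{\rm in}\to{\rm out}}.\tag{B6}
$$

If $q_k\ge\ell$, then $Y^\Theta e=0$ and we use this bound directly.

If $q_k<\ell$, expand $(Y-Y^\Theta)e$ one factor at a time, keeping the factors that act earlier compressed. The factor that changes becomes $(1-\Theta)F\Theta$ or, for a propagator $E$ with compression $E^\Theta$,

$$
\int_0^sE(s-s'')\,(1-\Theta)\mathcal L\Theta\,E^\Theta(s'')\,ds''.\tag{B7}
$$

Until the projector $1-\Theta$ acts, include the additional interval $(q_k,\infty)$ in the weight. This does not change $w_{\rm in}(Q)$. Any support that survives $1-\Theta$ reaches round $\ell$ or beyond, so this interval contributes at least $\mu^{\ell-q_k-1}$, even after translation. Dropping it at that point improves Eq. (B6) by the inverse of this factor.

In both cases, the weights supply the factor $\mu^{k-\max(\ell,\,q_k+1)}$.

### 4. Summation

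For $k\ge1$ there are at most two time integrals. By Eqs. (B1) and (B2), the propagators, generator insertions, and integrals together contribute at most

$$
Ck(\gamma\tau)^2e^{-ck\gamma\tau}\le Ce^{-ck\gamma\tau/2}.
$$

For $k=0$, the integral in Eq. (B4) vanishes because $\mathcal LP_0=0$. For the same reason, $E_0^\Theta(s'')$ in Eq. (B7) can be replaced by $E_1^\Theta(s'')$, which decays exponentially. That integral is therefore bounded independently of $\tau$. For every $k$, the other factors and the number of terms contribute at most $C^{nd}$.

There are at most $4^{Mk}$ strings with support $Q$. We use $\max(\ell,q_k+1)\ge(\ell+q_k+1)/2$ and sum over the gaps of $Q$,

$$
\sum_{|Q|=k}\mu^{-(q_k+1)/2}\le(\sqrt\mu-1)^{-k}.
$$

This yields

$$
|G_T-G^\Theta|\le C^{nd}\mu^{-\ell/2}\sum_{k\ge0}\Big[\frac{4^M\mu\,e^{-c\gamma\tau/2}}{\sqrt\mu-1}\Big]^k.\tag{B8}
$$

Increase $K$ until the bracket is at most $1/2$ for $\gamma\tau\ge K$. Applying Eq. (B8) to both $G_T$ and $G'_{T'}$, and renaming $\ell+r$ as $\ell$, proves Eq. (7) for $\ell>r$. For $\ell\le r$ it follows from $|G_T|\le1$. ∎

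### 5. The long-delay limit

For one operator $O$ of norm one at time $T=m\tau$, combine the translation, contraction, and multiplication into a single factor $F$, with $F1=O$. Since $E_0=P_0E_0+E_1$,

$$
G_T={\rm Tr}[E_0(\tau)F]=\langle1,E_0(\tau)O\rangle+{\rm Tr}[E_1(\tau)F].
$$

The last term is $Z_1$ for this product. Summing Eq. (B6) over $k\ge1$ as above bounds it by $Ce^{-c\gamma\tau}$.

Equation (B3) shows that the chain has a unique stationary state $\omega_m$, and that the first term is within $Ce^{-c\gamma\tau}$ of $\omega_m(O)$. For every large $\tau$, the sequence $\omega_m(O)$ is thus within $Ce^{-c\gamma\tau}$ of a convergent sequence. It does not depend on $\tau$, so it converges. Letting $m\to\infty$ gives Eq. (10). ∎

## Appendix C: Derivation of the Bond-Dimension Bound

### 1. Photon-counting statistics

For $t\le\tau$, both fields incident on the emitter are in vacuum. Counting photons in the loop and in the outgoing field is then ordinary two-detector resonance fluorescence.

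The Bloch equations relax to a positive excited population. There are therefore $t_*,p_*>0$ such that the population is at least $p_*$ at all times after $t_*$, from any initial state. Divide $[0,\tau]$ into $L=\lfloor\tau/(t_*+h)\rfloor$ slots of length $t_*+h$, with $h$ to be fixed. Set $x_i=1$ if a photon is emitted into the loop during the last time $h$ of slot $i$, and $x_i=0$ otherwise. Define $y_i$ likewise for the outgoing field. Let $P(x,y)$ be the joint distribution and $P_X$ its first marginal.

After an emission, the population starts from zero and grows at a rate of at most $|\Omega|$. The expected number of photon pairs in a window is thus at most $bh^3$, with $b=\gamma^2|\Omega|$. In particular, $P(x_i=y_i=1)\le bh^3$. Given any record of the earlier slots, each of $x_i,y_i$ equals one with probability at least $\gamma p_*h/2-bh^3$. For small $h$, this is at least $ah$, where $a=\gamma p_*/4$.

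Define the set of record pairs

$$
\mathcal G=\Big\{(x,y):\ \sum_iy_i\ge\frac{ahL}2,\quad\sum_ix_iy_i\le\frac{a^2h^2L}4\Big\}.
$$

The Chernoff and Markov inequalities give $1-P(\mathcal G)\le e^{-ahL/8}+4bh/a^2$. Fix $h$ so that this is at most $1/16$ for large $L$.

Now fix $y$ satisfying the first condition and draw $x$ from $P_X$. Then $\sum_ix_iy_i$ stochastically dominates a binomial variable with mean at least $a^2h^2L/2$. Hence, for every $y$,

$$
P_X\{x:(x,y)\in\mathcal G\}\le\beta\equiv e^{-a^2h^2L/16}.\tag{C1}
$$

### 2. From counting statistics to rank

The same measurement applied to $\tilde\rho$ gives a matrix $\tilde P(x,y)$ of rank at most $\chi$, with $\sum_{x,y}|P-\tilde P|\le1/2$. We use Shannon's random-coding argument [17].

Draw $R=\lfloor1/(16\beta)\rfloor$ records $x^{(1)},\dots,x^{(R)}$ independently from $P_X$. Let $\mathcal Y_j$ contain those $y$ for which $j$ is the only index with $(x^{(j)},y)\in\mathcal G$. These sets are disjoint. Define

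$$
A_{ij}=\sum_{y\in\mathcal Y_j}\frac{P(x^{(i)},y)}{P_X(x^{(i)})},
$$

and define $\tilde A$ in the same way with $\tilde P$ in the numerator. Then ${\rm rank}\,\tilde A\le\chi$, and the mean of $\sum_{ij}|A_{ij}-\tilde A_{ij}|$ is at most $R/2$.

By Eq. (C1), the mean of $1-A_{ii}$ is at most $1/16+R\beta\le1/8$. The rows of $A$ are nonnegative and sum to at most one, so the mean of $\sum_{ij}|A_{ij}-\delta_{ij}|$ is at most $R/4$. Some choice of records therefore satisfies

$$
R-\chi\le\|I-\tilde A\|_1\le\sum_{ij}|\delta_{ij}-\tilde A_{ij}|\le\tfrac34R .
$$

The first inequality holds because $I-\tilde A$ acts as the identity on the kernel of $\tilde A$. Thus $\chi\ge R/4$, which is exponential in $\tau$. ∎
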